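\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\def\F{{\mathcal F}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\VV{{\mathbb V}}
\def\MM{{\mathbb M}}
\newcommand{\Pic}{\operatorname{Pic}^0}
\newcommand{\Alb}{\operatorname{Alb}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Standard canonical support loci and finite monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareschi's structure theorem describes the standard components of the cohomological support loci of the canonical bundle of a compact K\"ahler manifold. We show that it is false as stated, already for projective threefolds. We prove a corrected version, in the same generality, by a short argument which uses neither the Chen--Jiang decomposition nor Hodge modules. It still implies that the standard part is complete, and it recovers results of Beauville and Chen--Jiang. Finally, we show that no stronger group-theoretic conclusion holds in general.
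\end{abstract}

\maketitle
\setlength{\parskip}{.1 in}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$. A point $\eta\in\Pic X$ determines a line bundle $P_\eta$ and a unitary local system $\CC_\eta$ of rank one, with $P_\eta=\CC_\eta\otimes\OO_X$. We study the loci
\[V^i(K_X)=\{\eta\in\Pic X\mid H^i(X,K_X\otimes P_\eta)\neq0\}.\]
Green and Lazarsfeld \cite{gl2} proved two facts about an irreducible component $W$ of $V^i(K_X)$.

\noindent(a) \emph{$W=\eta+h^*\Pic B$, where $h:X\to B$ is the Albanese map followed by the quotient by a subtorus.}

\noindent(b) \emph{$\dim h(X)\le n-i$.}

\noindent By Simpson \cite{simpson} and Wang \cite{wang}, $\eta$ can be taken of finite order. Following Pareschi \cite{P}, we call $W$ \emph{standard} when (b) is an equality. The union of the standard components is the \emph{standard part} of $V^i(K_X)$.

Such components come from \emph{irregular fibrations}, that is, surjective morphisms $g:X\to Y$ with connected fibers, where $Y$ is normal and of maximal Albanese dimension. Let $\Pic(g)\subset\Pic X$ be the group of line bundles which are trivial on a general fiber $F$. Its identity component is $g^*\Pic Y$,\footnote{If $Y$ is singular, we read $\Alb Y$ and $\Pic Y$ on a desingularization $\widetilde Y$. Since meromorphic maps from manifolds to tori are holomorphic, $\Alb Y$ is then the quotient of $\Alb X$ by the subtorus generated by $F$.} and we write $\Gamma_g$ for its finite group of components. The main theorem of \cite{P} (Theorem A there; we refer throughout to the arXiv version) is the following assertion.

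\noindent(P) \emph{The standard part of $V^i(K_X)$ is the union, over the irregular fibrations $g$ of relative dimension $i$, of the components of $\Pic(g)$ outside a subset $N_g\subset\Gamma_g$, where:}\\
(P1) \emph{$N_g$ is a subgroup if $\chi(K_{\widetilde Y})=0$;}\\
(P2) \emph{this subgroup is zero if moreover the Albanese map of $Y$ is surjective;}\\
(P3) \emph{$N_g$ is empty if $\chi(K_{\widetilde Y})>0$.}

This cannot be proved at its stated strength, because all three clauses fail.

\begin{theoremalpha}\label{false}
In each of the following cases there is a smooth projective threefold $X$ with an irregular fibration $g:X\to Y$ onto a surface, having the stated properties.\\
(a) $Y$ is an abelian surface, $\Gamma_g\cong(\ZZ/2)^2$, and exactly one of the four components of $\Pic(g)$ is contained in $V^1(K_X)$.\\
(b) $\chi(K_{\widetilde Y})=1$, $\Gamma_g\cong\ZZ/2$, and the non-identity component of $\Pic(g)$ is not contained in $V^1(K_X)$.
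\end{theoremalpha}

Our main purpose is to give the correct statement, with a simple proof. Given $g$, put $A=\Alb Y$, let $f:X\to A$ be the induced morphism, and let $S=f(X)$. Choose a smooth dense Zariski open set $U\subset S$ over which $f$ is a submersion, and consider the local systems
\[\VV_\eta=(f_*\CC_\eta)|_U .\]
We have $\VV_\eta\neq0$ exactly when $\eta\in\Pic(g)$, and the rank is then the degree of $Y$ over $S$. Since tori are divisible, each class in $\Gamma_g$ has a representative $\eta$ of the same finite order. For such $\eta$ the monodromy of $\VV_\eta$ is finite.

We say that a local system on $U$ with finite monodromy is \emph{unramified along} a subtorus $T\subset A$ if $S+T=S$ and, for general $x\in U$, its restriction to $U\cap(x+T)$ extends to a local system on $x+T$. We call it \emph{degenerate} if each of its irreducible summands is unramified along some non-zero subtorus, which may depend on the summand. From now on we put
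\[N_g=\{[\eta]\in\Gamma_g\mid \VV_\eta\text{ is degenerate}\}.\]
The choice of the torsion representative does not matter, because $\VV_{\eta+f^*\alpha}=\VV_\eta\otimes\CC_\alpha$ for $\alpha\in\Pic A$.

A subset $N$ of a finite abelian group is \emph{complete} if $k\gamma\in N$ whenever $\gamma\in N$ and $k$ is prime to the order of $\gamma$. Likewise, a set of torsion translates of subtori is complete if, along with $\eta+\Lambda$, it contains $k\eta+\Lambda$ for all $k$ prime to the order of $\eta$ modulo $\Lambda$.

\begin{theoremalpha}\label{main}
Let $X$ be a compact K\"ahler manifold. For each $i$, the standard components of $V^i(K_X)$ are exactly the translates
\[\eta+g^*\Pic Y,\qquad[\eta]\in\Gamma_g\smallsetminus N_g,\]
where $g:X\to Y$ runs over the irregular fibrations of relative dimension $i$. Moreover:\\
(a) $N_g$ is complete, and hence so is the set of standard components of $V^i(K_X)$;\\
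(b) $0\in N_g$ if and only if $\chi(K_{\widetilde Y})=0$.
\end{theoremalpha}

Thus the completeness of the standard part, a principal consequence of (P) drawn in \cite{P}, is true. The set of all components need not be complete, by an example of Schnell \cite{schnell-torsion}. The clauses of (P) also survive under additional hypotheses.

\begin{corollaryalpha}\label{cases}
(a) If $S$ is not stable under any non-zero subtorus, then $N_g=\emptyset$. If $A$ is simple, then $N_g\subset\{0\}$. In both cases \emph{(P1)--(P3)} hold for $g$.\\
(b) If the Albanese map of $Y$ is bimeromorphic onto its image, then $N_g$ is a union of subgroups, and \emph{(P3)} holds for $g$.
\end{corollaryalpha}

Part (a) covers all fibrations onto curves, and so gives Beauville's description \cite{beauville} of the positive-dimensional part of $V^{n-1}(K_X)$. The generalization of that description in \cite[Theorem C]{P} has a separate proof, which our examples do not affect. They do contradict \cite[Corollaries B and D]{P}. The second of these can be replaced by the next statement. It contains the symmetry $V^0(K_X)=-V^0(K_X)$ of \cite{chen-jiang} and \cite{pps}; compare also \cite[4.3]{basic}.

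\begin{corollaryalpha}\label{V0}
Assume that $X$ has maximal Albanese dimension. Then every component of $V^0(K_X)$ of codimension $k$ is a standard component of $V^k(K_X)$, and the set of components of $V^0(K_X)$ is complete.
\end{corollaryalpha}

Finally, completeness is the only general constraint on $N_g$ as a subset of $\Gamma_g$.

\begin{theoremalpha}\label{sharp}
Let $N$ be a complete subset of a finite abelian group $\Gamma$. There is an irregular fibration $g:X\to Y$, with $X$ projective and the Albanese map of $Y$ surjective, such that $(\Gamma_g,N_g)\cong(\Gamma,N)$.
\end{theoremalpha}

The argument of \cite{P} compares the Chen--Jiang decompositions of various higher direct images. It relies on Koll\'ar's decomposition, on Hacon's generic vanishing theorem, on the theorem of Simpson and Wang and, through \cite{pps}, on Hodge modules. (For projective varieties, Villadsen \cite{villadsen} obtains the Chen--Jiang decomposition from variations of Hodge structure instead.) We use none of these. We split a representation of a finite group into irreducible summands, and use irreducibility to control a whole summand by a single holomorphic form. Apart from classical Hodge theory and complex geometry, the inputs are the three results quoted in Theorem \ref{inputs}.

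Several steps adapt known arguments. Lemma \ref{wedge} is the method of Green and Lazarsfeld \cite{gl1,gl2}, and descending twisted forms to the base is the approach of Beauville \cite{beauville} for curves. Lemma \ref{extremal} is an equivariant form of a result of Ein and Lazarsfeld \cite{el}; see also \cite[Proposition 3.15]{pp}. Theorem \ref{criterion} is a finite-monodromy counterpart of known results on simple perverse sheaves and Hodge modules of Euler characteristic zero \cite{schnell-holonomic,pps}, and is close in content to \cite{chen-jiang}; our contribution there is the direct proof. The examples are variations on the quotients of products of bielliptic curves in \cite{el} and \cite{cdj}.

Sections 2 and 3 contain background material. Theorem \ref{false} is proved in \S4 by a K\"unneth computation which is independent of the rest. Theorem \ref{main} and its corollaries are proved in \S\S5--6, and Theorem \ref{sharp} in \S7.

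\section{Background material: twisted holomorphic forms}

For a coherent sheaf $\F$ on a complex torus $A$, let $V^j(\F)$ be the set of $\alpha\in\Pic A$ with $H^j(\F\otimes P_\alpha)\ne0$. We quote the following results.

\begin{theorem}\label{inputs}
(a) \emph{(\cite[Theorem 0.1]{gl2})} If $M$ is a compact K\"ahler manifold, each set $\{\mu\in\Pic M\mid h^j(K_M\otimes P_\mu)\ge r\}$ is a finite union of translates of subtori.\\
(b) \emph{(\cite{mukai}, \cite{bbp})} The Fourier--Mukai transform on a complex torus is an equivalence. Hence, by base change, $\bigcup_jV^j(\F)\neq\emptyset$ for every coherent sheaf $\F\ne0$.\\
(c) \emph{(The acyclicity lemma \cite{ps}, with the Auslander--Buchsbaum formula)} Let $0\to L^0\to\dots\to L^j\to0$ be a non-exact complex of finite free modules over a regular local ring of dimension $k$. If its cohomology has finite length, then $j\ge k$.
\end{theorem}

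Let $(M,\kappa)$ be a compact K\"ahler manifold of dimension $m$, and let $\mu\in\Pic M$. By Hodge theory with unitary coefficients, multiplication by $\kappa^j$ and complex conjugation give isomorphisms
\begin{equation}\label{hodge}
H^0(\Omega_M^{m-j}\otimes P_\mu)\cong H^j(K_M\otimes P_\mu),\qquad
\overline{H^0(\Omega^p_M\otimes P_\mu)}\cong H^p(P_{-\mu}).
\end{equation}
Let $h:M\to B$ be a morphism to a complex torus, and put $e=\dim h(M)$. Let $B^\circ$ be a smooth dense Zariski open subset of $h(M)$ over which $h$ is a submersion. Over $B^\circ$ the map $h$ is topologically locally trivial, and holomorphic sections of $P_\mu$ are flat along the fibers by the maximum principle. Therefore
\begin{equation}\label{descent}
h_*(h^*K_{B^\circ}\otimes P_\mu)=K_{B^\circ}\otimes_\CC h_*\CC_\mu\qquad\text{on }B^\circ .
\end{equation}

\begin{lemma}\label{wedge}
Let $\mu$ be a general point of a translate of $h^*\Pic B$ in $\Pic M$, and let $0\ne s\in H^0(\Omega^p_M\otimes P_\mu)$. Then $p\ge e$. If $p=e$, then over $B^\circ$ the form $s$ is a section of the subbundle $h^*K_{B^\circ}\otimes P_\mu$.
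\end{lemma}

\begin{proof}
Near a general point of the translate all the numbers $h^q(P_{-\mu})$ are constant, so cohomology commutes with base change. Thus the class of $\bar s$ extends to first order in every direction $h^*\bar\omega$, where $\omega\in H^0(\Omega^1_B)$. The obstruction to this extension is the class of $\bar s\wedge h^*\bar\omega$. By (\ref{hodge}) we get $s\wedge h^*\omega=0$ for all $\omega$.

At a point over $B^\circ$ the forms $h^*\omega$ span a subspace of dimension $e$ of the cotangent space. Hence $s$ is divisible there by the exterior product of a basis of this subspace. Both assertions follow.
\end{proof}

\section{Background material: local systems with finite monodromy}

Let $S$ be an irreducible subvariety of dimension $d$ of a complex torus $A$, and let $U\subset S$ be a smooth dense Zariski open set. Let $\VV\ne0$ be a local system on $U$ with finite monodromy group $G$, given by a representation $\rho$ of $G$. We fix an invariant Hermitian metric on $\rho$.

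The corresponding Galois covering of $U$ extends to a finite normal covering of $S$, by the Grauert--Remmert theorem. An equivariant projective resolution gives a compact $G$-manifold $Z$ and an invariant morphism $b:Z\to A$, which is the given covering over $U$. As $b$ is projective, $Z$ has a K\"ahler form, which we can take to be invariant. Put
\[\F=\F(\VV)=(b_*K_Z\otimes\rho)^G,\qquad\chi(\VV)=\chi(A,\F).\]
By Grauert--Riemenschneider vanishing (see \cite{takegoshi} for analytic spaces), $R^jb_*K_Z=0$ for $j>0$. So (\ref{hodge}) gives
\begin{equation}\label{forms}
H^j(A,\F\otimes P_\alpha)\cong\bigl(H^0(Z,\Omega_Z^{d-j}\otimes b^*P_\alpha)\otimes\rho\bigr)^G .
\end{equation}

Recall that a holomorphic section of a vector bundle on a manifold, defined outside a proper analytic subset, extends if and only if it is locally $L^2$. For forms of top degree the $L^2$ norm does not involve a metric on the manifold. Consequently $\F$ is the sheaf of holomorphic $\VV$-valued $d$-forms on $U$ which are $L^2$ locally on $A$. In particular
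\begin{equation}\label{L2}
H^0(A,\F\otimes P_\alpha)=\{t\in H^0(U,K_U\otimes\VV\otimes\CC_\alpha)\mid t\text{ is }L^2\}.
\end{equation}

\begin{lemma}\label{gv}
Let $\pi:A\to B$ be a homomorphism of tori with $\dim\pi(S)=d$, for instance the identity. If $\alpha$ is general in a translate of $\pi^*\Pic B$, then $H^j(\F\otimes P_\alpha)=0$ for $j>0$, and $h^0(\F\otimes P_\alpha)=\chi(\VV)$. In particular, $\chi(\VV)$ is non-negative and additive in $\VV$.
\end{lemma}

\begin{proof}
The vanishing follows from (\ref{forms}) and Lemma \ref{wedge}, applied to $\pi\circ b$. The Euler characteristic of $\F\otimes P_\alpha$ does not depend on $\alpha$. Additivity follows from (\ref{L2}).
\end{proof}

\section{Proof of Theorem \ref{false}}

We make the computation in the generality needed in \S7. The character group of a finite abelian group $G$ is denoted by $G^\vee$ and written additively.

For $j=1,\dots,r$, let $c_j:C_j\to E_j$ be a connected Galois covering of an elliptic curve, whose group $G_j$ is abelian and generated by the stabilizers of points. There is no non-trivial intermediate \'etale covering of $E_j$. Hence $c_j^*$ is injective on $\Pic E_j$, and
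\begin{equation}\label{eigen}
c_{j*}\OO_{C_j}=\OO_{E_j}\oplus\bigoplus_{0\ne m\in G_j^\vee}L_m^{-1},\qquad\deg L_m>0 .
\end{equation}
Put $C=\prod C_j$, $A=\prod E_j$ and $G=\prod G_j$. Let $H\subset G$ be a subgroup which surjects onto each $G_j$. Let $\tau:H\to F$ be a homomorphism to an abelian variety of dimension $i$, so that $H$ acts on $F$ by translations. Let $X$ be a projective resolution of $(C\times F)/H$, isomorphic to it over the smooth locus. The projection
\[g:X\to Y=C/H\]
is an irregular fibration with general fiber $F$.

\begin{lemma}\label{kunneth}
We have $\Alb Y=A$ and $\Gamma_g=\tau(H)^\vee\subset H^\vee$. The component of $\Pic(g)$ indexed by $\gamma$ is contained in $V^i(K_X)$ if and only if $\gamma$ is the restriction to $H$ of a character $(m_1,\dots,m_r)\in G^\vee$ with all $m_j\neq0$.
\end{lemma}

\begin{proof}
Put $F'=F/\tau(H)$. Quotient singularities are rational, so
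\[H^1(\OO_X)=H^1(\OO_{C\times F})^H=H^1(\OO_A)\oplus H^1(\OO_{F'}).\]
Thus $\Pic A\times\Pic F'\to\Pic X$ is surjective. Suppose that $(\alpha,\beta)$ is in the kernel. Pulling back to $C\times F$ shows that $\alpha=0$, and then $\beta=0$ because $X\to F'$ has connected fibers. Hence the map is an isomorphism, and
\[\Pic(g)=\Pic A\times\ker(\Pic F'\to\Pic F)=\Pic A\times\tau(H)^\vee .\]

Take $\mu=(\alpha_1,\dots,\alpha_r,\gamma)$ in this group, with all $\alpha_j\ne0$. The dual of $H^i(K_X\otimes P_\mu)$ is $H^r(X,P_{-\mu})=H^r(C\times F,P_{-\mu})^H$. The bundles $c_j^*P_{-\alpha_j}$ have no sections, so by the K\"unneth formula this is the eigenspace of $H$ in
\[\bigotimes_jH^1(C_j,c_j^*P_{-\alpha_j})\otimes H^0(F,\OO_F)\]
for the character $\gamma$ (or $-\gamma$, according to conventions; the statement is insensitive to the sign). By (\ref{eigen}), the characters of $G_j$ which occur in the $j$-th factor are exactly the non-zero ones.
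\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
Take $r=2$, and let both $c_j$ be a double covering of an elliptic curve $E$ by a curve of genus two. Then $G=(\ZZ/2)^2$, and $\epsilon=(1,1)$ is the only character with both coordinates non-zero. Let $F$ be an elliptic curve and let $\tau$ be injective. The action of $H$ is free, so $X=(C\times F)/H$ is a smooth threefold.

(a) Take $H=G$. Then $Y=E\times E$ and $\Gamma_g=G^\vee$. Only the component indexed by $\epsilon$ is contained in $V^1(K_X)$.

(b) Take for $H$ the diagonal subgroup. Then $Y$ has four nodes. Counting invariant forms gives $q(\widetilde Y)=p_g(\widetilde Y)=2$, so $\chi(K_{\widetilde Y})=1$. Since $\epsilon|_H=0$, only the identity component of $\Pic(g)$ is contained in $V^1(K_X)$.
\end{proof}

\begin{remark}(The gap in \cite{P}.)
Write $c_{j*}K_{C_j}=\OO_E\oplus L$, with $\deg L=1$. For $\gamma\in H^\vee$, the sheaves $R^1f_*(K_X\otimes P_\gamma)$ are the eigensheaves of $H$ in $(\OO\oplus L)\boxtimes(\OO\oplus L)$. In case (a), three of the four have Euler characteristic zero. In case (b) they are
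\[\OO\oplus(L\boxtimes L)\quad(\gamma=0),\qquad(L\boxtimes\OO)\oplus(\OO\boxtimes L)\quad(\gamma\ne0).\]
Both cases contradict \cite[Corollary B]{P}. Assertion (c) in the proof of \cite[Theorem A]{P} implies that the total rank of the summands which are not M-regular is largest at $\gamma=0$. In case (b) this rank is $1$ at $\gamma=0$ and $2$ at $\gamma\neq0$.

Both threefolds have maximal Albanese dimension, $q(X)=3$ and $\chi(K_X)=0$. Replacing $H^0(\OO_F)$ by $H^1(\OO_F)$ in the proof of Lemma \ref{kunneth} shows that the components missing from $V^1(K_X)$ are also missing from $V^0(K_X)$. This contradicts \cite[Corollary D]{P}.
\end{remark}

\section{Local systems with vanishing Euler characteristic}

We return to the setting of \S3. The set $\Sigma=\bigcup_jV^j(\F)$ is non-empty, by Theorem \ref{inputs}(b).

\begin{lemma}\label{extremal}
Let $W$ be an irreducible component of $\Sigma$, of codimension $k$ in $\Pic A$. Then $W\subset V^k(\F)$, and $W$ is a translate of $\Pic(A/T)$ for a subtorus $T$ of dimension $k$ with $S+T=S$.
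\end{lemma}

\begin{proof}
Let $\alpha\in W$ be general. Take a polydisc of dimension $k$, transversal to $W$, which meets $\Sigma$ only at $\alpha$. By Grauert's theorem, near $\alpha$ the cohomology of the corresponding twists of $\F$ is computed by a finite free complex. We can take it minimal at $\alpha$, so that its terms have ranks $h^j(\F\otimes P_\alpha)$. It is exact away from $\alpha$ but not at $\alpha$. Theorem \ref{inputs}(c) now shows that $W\subset V^j(\F)$ for some $j\ge k$.

Write $b_*K_Z\otimes\rho=\F\oplus\F'$. When we move from $\alpha$ to a nearby point outside $W$, the number $h^j$ drops to zero for $\F$, and it does not increase for $\F'$. Thus $W$ is a component of $\{\alpha'\in\Pic A\mid h^j(K_Z\otimes b^*P_{\alpha'})\ge r\}$ for some $r$. By Theorem \ref{inputs}(a), pulled back by $b^*:\Pic A\to\Pic Z$, it is a translate of $\Pic B$, where $B=A/T$ and $\dim T=k$.

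Let $\pi:A\to B$ be the projection. By (\ref{forms}) and Lemma \ref{wedge},
\[d-k\le\dim\pi(S)\le d-j\le d-k .\]
Hence $j=k$. Moreover the irreducible variety $S+T=\pi^{-1}\pi(S)$ has dimension $d$, so it equals $S$.
\end{proof}

\begin{theorem}\label{criterion}
We have $\chi(\VV)=0$ if and only if $\VV$ is degenerate.
\end{theorem}

\begin{proof}
By Lemma \ref{gv} we can assume that $\VV$ is irreducible.

Suppose that $\chi(\VV)=0$. Then $\Sigma\ne\Pic A$, by Lemma \ref{gv}. Take $W$, $T$ and $\pi$ as in Lemma \ref{extremal} and its proof, so that $k>0$, and put $h=\pi\circ b$. For general $\alpha\in W$, (\ref{forms}) gives a non-zero invariant form on $Z$, of degree $d-k=\dim h(Z)$, with values in $b^*P_\alpha\otimes\rho$. By Lemma \ref{wedge} and (\ref{descent}), it comes from a form on $B^\circ$ with values in the local system
\[\MM=(h_*b^{-1}\CC_\alpha\otimes\rho)^G .\]
Hence $\MM\ne0$. The evaluation map $h^{-1}\MM\to b^{-1}\CC_\alpha\otimes\rho$ is non-zero and equivariant. On $U'=U\cap\pi^{-1}(B^\circ)$ it therefore descends to a non-zero map
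\[\pi^{-1}\MM\longrightarrow\VV\otimes\CC_\alpha .\]
The target is irreducible, because $\pi_1(U')\to\pi_1(U)$ is surjective. So the map is onto, and $\VV\otimes\CC_\alpha$ is constant on $U\cap(x+T)$ for $x\in U'$. On that set $\VV$ is a sum of copies of $\CC_{-\alpha}$, which extends to $x+T$.

Conversely, suppose that $\VV$ is unramified along $T\ne0$. Its extension to a general $x+T$ has finite monodromy, so it is a sum of local systems of rank one and finite order. Choose a general $\alpha\in\Pic A$ such that $P_\alpha|_T$ has infinite order, and let $t$ be an $L^2$ form as in (\ref{L2}). Over a small ball $\Delta$ in the smooth locus of $S/T$, the variety $S$ is $\Delta\times T$. There we write $t=u(y,z)\,dy\wedge dz$, where $dz$ is an invariant holomorphic volume form on $T$. By Fubini's theorem, $u(y,\cdot)$ is $L^2$ for almost all $y$. It then extends to a holomorphic section of a sum of non-trivial line bundles in $\Pic T$, and so it vanishes. Thus $t=0$, and $\chi(\VV)=0$ by Lemma \ref{gv}.
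\end{proof}

\section{The standard part}

Let $g:X\to Y$ be an irregular fibration of relative dimension $i$, with general fiber $F$, and put $d=n-i$. We use the notation $f$, $A$, $S$, $U$ of the Introduction, so that $g^*\Pic Y=f^*\Pic A$.

\begin{lemma}\label{reduction}
Let $\pi:A\to B$ be a homomorphism of tori with $\dim\pi(S)=d$, and let $h=\pi\circ f$. A translate $W=\eta+h^*\Pic B$ is contained in $V^i(K_X)$ if and only if $\eta\in\Pic(g)$ and $[\eta]\notin N_g$.
\end{lemma}

\begin{proof}
Let $\mu\in W$ be general. By (\ref{hodge}), $H^i(K_X\otimes P_\mu)\cong H^0(\Omega^d_X\otimes P_\mu)$. The subbundles $h^*K_{B^\circ}$ and $f^*K_U$ of $\Omega^d_X$ agree on a dense open set. By Lemma \ref{wedge}, every $s\in H^0(\Omega_X^d\otimes P_\mu)$ is therefore a section of $f^*K_U\otimes P_\mu$ over $U$. By (\ref{descent}) for $f$, it is the pullback of a form $t\in H^0(U,K_U\otimes\VV_\mu)$. If $\eta\notin\Pic(g)$, then $\VV_\mu=0$, so $W\not\subset V^i(K_X)$.

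Assume that $\eta\in\Pic(g)$. Fix a torsion representative $\eta_0$ of $[\eta]$ and write $\mu=\eta_0+f^*\alpha$, with $\alpha$ general in a translate of $\pi^*\Pic B$. Let $\kappa$ be a K\"ahler form on $X$. For any $t\in H^0(U,K_U\otimes\VV_\mu)$, with pullback $s$, integration along the fibers gives
\[\int_{f^{-1}(U)}s\wedge\bar s\wedge\kappa^i=\Bigl(\int_F\kappa^i\Bigr)\int_Ut\wedge\bar t ,\]
where the coefficients are paired by the flat metrics. Up to a non-zero constant, the left side is the square of the $L^2$ norm of $s$. So $s$ extends to $X$ if and only if $t$ is $L^2$. By (\ref{L2}) and Lemma \ref{gv},
\[h^i(K_X\otimes P_\mu)=h^0(\F(\VV_{\eta_0})\otimes P_\alpha)=\chi(\VV_{\eta_0}).\]
Theorem \ref{criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=\eta+h^*\Pic B$ be a standard component of $V^i(K_X)$. The Stein factorization of $h$ gives an irregular fibration $g$ of relative dimension $i$, and $h$ factors through $f$. By Lemma \ref{reduction}, $[\eta]\in\Gamma_g\smallsetminus N_g$. The same lemma with $B=A$ gives $\eta+f^*\Pic A\subset V^i(K_X)$. This translate contains the component $W$, so it equals $W$.

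Conversely, let $g$ be an irregular fibration of relative dimension $i$, and let $[\eta]\in\Gamma_g\smallsetminus N_g$. By Lemma \ref{reduction}, $\eta+f^*\Pic A$ lies in a component $W=\eta+h^*\Pic B$ of $V^i(K_X)$. Then $f$ factors through $h$, while $\dim h(X)\le n-i=\dim f(X)$. Hence $W$ is standard, and $h$ contracts the general fiber of $g$. The latter gives $h^*\Pic B\subset f^*\Pic A$, so $W=\eta+f^*\Pic A$.

(a) Let $[\eta]\in N_g$ have order $m$, and choose $\eta$ of order $m$. If $k$ is prime to $m$, some automorphism of the field $\CC$ raises all $m$-th roots of unity to the power $k$. It takes $\VV_\eta$ to $\VV_{k\eta}$, and it takes each irreducible summand to an irreducible summand whose monodromy has the same kernel. Being unramified along $T$ depends only on that kernel. Hence $k[\eta]\in N_g$.

(b) Take $\widetilde Y$ to be a projective resolution of the Stein factorization of $f$. It is K\"ahler, and (\ref{L2}) identifies $H^0(\F(\VV_0)\otimes P_\alpha)$ with $H^0(K_{\widetilde Y}\otimes P_\alpha)$. For general $\alpha$, neither sheaf has higher cohomology, by Lemmas \ref{gv} and \ref{wedge}. So $\chi(\VV_0)=\chi(K_{\widetilde Y})$, and Theorem \ref{criterion} applies.
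\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
(a) The first assertion is clear from the definition of $N_g$. Let $A$ be simple and $[\eta]\in N_g$. The only possible subtorus is $T=A=S$, so $\VV_\eta$ extends to $A$ and is a sum of unitary local systems of rank one. Thus $\VV_{\eta+f^*\alpha}$ has a non-zero global section for some $\alpha$. Then $\CC_{\eta+f^*\alpha}$ is trivial on $f^{-1}(U)$, hence on $X$, and $[\eta]=0$. In both cases (P1)--(P3) follow from Theorem \ref{main}(b).

(b) Here $\VV_\eta$ has rank one and $\VV_{\eta+\eta'}=\VV_\eta\otimes\VV_{\eta'}$. For each $T\neq0$ stabilizing $S$, the classes with $\VV_\eta$ unramified along $T$ form a subgroup, and $N_g$ is the union of these subgroups. If $N_g\ne\emptyset$, then $0\in N_g$, so $\chi(K_{\widetilde Y})=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{V0}]
Take $g=\mathrm{id}_X$, so that $f$ is the Albanese map. The description by $L^2$ forms gives $\F(\VV_0)=f_*K_X$, whose support loci are the $V^j(K_X)$ by Grauert--Riemenschneider vanishing. Global $1$-forms generate $\Omega^1_X$ at a general point. So any non-zero twisted form can be multiplied by such forms to give a non-zero twisted $n$-form, and (\ref{hodge}) yields $\Sigma=V^0(K_X)$. The first assertion now follows from Lemma \ref{extremal}.

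By Theorem \ref{main}, there is an $m$ such that every component of $V^0(K_X)$ contains an $m$-torsion point, and multiplication by any $l$ prime to $m$ maps $V^0(K_X)$ into itself. Let $W$ and $W'$ be components with $lW\subset W'$, and let $ll'\equiv1\pmod m$. Then $W\subset l'W'\subset V^0(K_X)$, so $\dim W'=\dim W$ and $lW=W'$. Completeness follows, since a unit modulo a divisor of $m$ lifts to a unit modulo $m$.
\end{proof}

\section{Fibrations with prescribed $N_g$}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $m\ge2$ with $m\Gamma=0$, and put
\[M=\Gamma\times\ZZ/m,\qquad R=(\Gamma\smallsetminus N)\times(\ZZ/m)^\times .\]
If $k(\gamma,u)\in R$, then $k$ and $u$ are units modulo $m$, and $\gamma\notin N$ because $N$ is complete. Hence $M\smallsetminus R$ is stable under taking multiples, so it is a union of subgroups $M_1,\dots,M_r$. We include the zero subgroup in this list, and we list every subgroup twice.

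Put $G_j=(M/M_j)^\vee$. By Riemann's existence theorem there are $G_j$-coverings $C_j\to E_j$ as in \S4: take as local monodromies a system of generators of $G_j$ with sum zero. The group $M$ embeds diagonally in $G^\vee=\prod M/M_j$. Let $H\subset G$ be the annihilator of $M'=0\times\ZZ/m$. Because of the repetitions, no element of $M'$ has exactly one non-zero coordinate in $G^\vee$. This means that $H$ surjects onto each $G_j$.

We have $\Gamma=M/M'\subset G^\vee/M'=H^\vee$. Let $\tau$ be the dual surjection $H\to\Gamma^\vee$, followed by an embedding of $\Gamma^\vee$ in an abelian variety $F$, and put $i=\dim F$. By Lemma \ref{kunneth}, the resulting fibration has $\Gamma_g=\Gamma$, and $Y$ surjects onto $\Alb Y$.

The characters of $G$ which restrict to $\gamma\in\Gamma$ are the elements $(\gamma,u)$ of $M$. Such an element has all its coordinates non-zero if and only if it lies in no $M_j$, that is, if and only if it lies in $R$. So the component indexed by $\gamma$ is contained in $V^i(K_X)$ exactly when $\gamma\notin N$. By Lemma \ref{reduction}, $N_g=N$.
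\end{proof}

\end{document}
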